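\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\stage}[1]{\par\smallskip\textit{#1}:}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:classification}}
\newtheorem*{introB}{Theorem \ref{thm:rigidity}}
\newtheorem*{introC}{Corollary \ref{cor:decidable}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Rigidity for Directed Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The paper classifies recurrent precubical sets, in all dimensions, up to directed homotopy equivalence.
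A finite precubical set is recurrent if every cube lies on a closed line of cubes in each of its directions.
Each connected recurrent precubical set collapses onto a core, and every directed homotopy equivalence between cores is exactly a reparametrization followed by an isometry.
Hence the core, up to isomorphism, is a complete invariant, and the space of self-equivalences has the homotopy type of a compact Lie group.
Directed homotopy equivalence is decidable on this class, although classical homotopy equivalence is not.
Other applications are a rigidity theorem for closed cubulated conal manifolds and an example showing that the spaces of directed paths between vertices do not determine the directed homotopy type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A finite system that never halts has directed loops in its state space.
Such a state space is commonly presented by a precubical set, with an $n$-cube for each way in which $n$ actions can run at once, and executions are the directed paths in the realization \cite{FGHMR}.
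Directed homotopy equivalence is meant to identify state spaces that behave alike.
The basic problem is to tell when two state spaces are equivalent.
The basic hope is that a large state space can be traded for a much smaller equivalent one.

Little is known about the problem.
Krishnan \cite{K1,K2} develops cubical approximation in order to describe the directed homotopy category.
He points to the failure of cell-by-cell arguments as the obstacle to classification, and names the higher derived structure of that category as an eventual goal.
Otherwise the literature mainly offers invariants extracted from spaces of directed paths \cite{R1,Z1,Z2} and sufficient conditions for simplifying a complex \cite{Belton}.
Complete classifications by minimal models exist for finite spaces \cite{Stong}, for simplicial complexes up to contiguity \cite{BM}, and for finite acyclic categories \cite{Tanaka}.
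In those settings there are only finitely many maps between two objects.
We know of no such classification for continuous directed maps between cube complexes with loops.

\subsection{Rigidity}
This paper gives such a classification for the higher dimensional analogues of strongly connected graphs.
A \textit{complex} is, in essence, a finite precubical set in which the directions of each cube are left unordered.
A complex is \textit{recurrent} if every cube lies on a closed line of cubes in each of its directions [Definition \ref{defn:recurrent}].
In computational terms, whichever actions are suspended midway, the rest of the system can always run on to the state it has just left.
Examples include products of strongly connected graphs, Salvetti complexes of partially commutative monoids, closed cubulated conal manifolds, and almost all square complexes with one vertex [Examples \ref{eg:recurrent} and \ref{eg:one.vertex}].

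Parallel edges of a complex fall into classes called \textit{hyperplanes}.
Roughly, a hyperplane is \textit{collapsible} if its edges form no cycle and never compete with another action, either in forward or in backward time.
Shrinking the edges of such a hyperplane to points is a directed homotopy equivalence [Proposition \ref{prop:collapse}].
Doing so for as long as possible turns a connected recurrent complex into a \textit{core}.
These evident simplifications turn out to be the only ones.
Below, an \textit{h-equivalence} is invertible up to homotopies through directed maps, and a \textit{d-equivalence} is invertible up to zig-zags of homotopies that are themselves directed.

\begin{introA}
The following are equivalent for connected recurrent complexes $X$ and $Y$.
\begin{enumerate}
\item $|X|$ and $|Y|$ are h-equivalent.
\item $|X|$ and $|Y|$ are d-equivalent.
\item A core of $X$ is isomorphic to a core of $Y$.
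\end{enumerate}
\end{introA}

The equivalences themselves can be listed.
A \textit{reparametrization} changes the speed at which each hyperplane is crossed.
A \textit{translation} is a composite of flows, such as the rotations of a directed torus.

\begin{introB}
For cores $X$ and $Y$, every h-equivalence $|X|\to|Y|$ factors uniquely as a reparametrization followed by an isometry.
Every isometry is an isomorphism of complexes followed by a translation.
\end{introB}

The statement resembles Mostow rigidity, except that the factorization is an equality and not merely a homotopy.
It determines the whole space of equivalences: the self-equivalences of a connected recurrent complex have the homotopy type of a finite extension of a torus [Corollary \ref{cor:derived}].
It also reverses the expected comparison with classical topology.

\begin{introC}
Directed homotopy equivalence of connected recurrent complexes is decidable, and is polynomial-time equivalent to graph isomorphism.
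Classical homotopy equivalence of connected recurrent complexes is undecidable, already in dimension $2$.
\end{introC}

There are three further consequences.
No equivalent complex, recurrent or not, has fewer vertices than the core [Corollary \ref{cor:minimal}].
Closed cubulated conal manifolds are directed homotopy equivalent only if they are isomorphic as directed spaces [Corollary \ref{cor:conal}].
And two complexes can share their classical homotopy type, their fundamental monoid, and the weak homotopy types of their directed loop spaces without being equivalent [Proposition \ref{prop:paths}].

\subsection{Intuition}
The rigidity comes from the fact that a monotone real-valued function is constant along a directed loop.
A directed map from a cube into a realization is described by finitely many monotone functions, which record the progress of the actions that the map performs [Lemma \ref{lem:charts}].
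If the map treats opposite edges of each square alike, then these functions increase along hyperplanes.
Recurrence forces each of them to depend on a single coordinate, so that the map is cubical up to reparametrization [Lemma \ref{lem:straightening}].
A homotopy that fixes vertices can therefore do no more than reparametrize.

It remains to control homotopies that move vertices.
Rounding coordinates to $0$ or $1$ breaks such a homotopy into elementary moves, each of which pushes vertices across one hyperplane.
A move is possible only across a hyperplane that is \textit{free} of competition [Lemma \ref{lem:moves}].
We then run the actions of a free hyperplane as early as possible.
Either the run terminates, and the hyperplane collapses [Proposition \ref{prop:collapse}], or it does not, and recurrence makes the run into a reversible flow [Proposition \ref{prop:translation}].
In a core only the second case occurs, and the flow undoes the move.

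\subsection{Setting}
We model directed spaces by d-spaces \cite{Grandis}, one of the two foundations allowed in \cite{K2}.
Our complexes freely generate cubical sets in the sense of \cite{K2}; cubes with degenerate faces are not treated.
The proofs do not use the approximation theorems of \cite{K1,K2}.
Since h-equivalence is a coarse relation, the rigidity theorem also constrains finer notions such as that of Raussen \cite{R2}, who observes a rigidity of a different origin for maps of the boundary of a cube that preserve path spaces.

Several ingredients are borrowed.
The pattern of a unique core is due to Stong \cite{Stong}, and hyperplanes to Sageev \cite{Sageev}.
Length is due to Raussen \cite{R1}.
Our charts extend the progress functions of Ziemia\'nski \cite{Z2} from paths to families of cubes.
Our collapse is akin to the reduction move on higher-rank graphs in \cite{Moves}.

We do not classify all finite precubical sets.
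Recurrence fails for a complex that has edges but no loops, and typically fails for programs in which a suspended process can hold a lock.
On the other hand, recurrence need only be imposed on edges and squares when no hyperplane crosses itself [Proposition \ref{prop:variation}].

\subsection{Organization}
Notation is set in \S\ref{sec:conventions}.
Complexes and their realizations are described in \S\ref{sec:spaces}.
Homotopies that fix vertices and homotopies that move them are analyzed in \S\ref{sec:homotopy}.
The main theorems and their applications are proven in \S\ref{sec:cores}, and \S\ref{sec:conclusion} comments on their scope.
Appendix \S\ref{sec:charts} constructs charts, and Appendix \S\ref{sec:schedules} studies runs that do not terminate.

\section{Conventions}\label{sec:conventions}
Write $\I=[0,1]$, and $\vec\I$ for $\I$ with its monotone paths as directed paths.
For a finite set $D$, give $\I^D$ the product order; its \textit{corners} are the points of $\{0,1\}^D$.
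Graphs are directed and may have loops and multiple edges.
Paths and cycles in graphs respect directions.
A graph is \textit{recurrent} if every edge lies on a cycle, or equivalently if every connected component is strongly connected.

A \textit{directed map} is a continuous function that preserves directed paths.
An \textit{h-homotopy}, or simply a \textit{homotopy}, is a classical homotopy through directed maps.
A \textit{d-homotopy} is a finite zig-zag of directed maps of the form $A\times\vec\I\to B$.
An \textit{h-equivalence} or \textit{d-equivalence} is a directed map invertible up to the corresponding kind of homotopy.
Every d-equivalence is an h-equivalence.
Spaces of maps have the compact-open topology.

\section{Directed Spaces}\label{sec:spaces}

\subsection{Cubical}
A \textit{complex} $X$ consists of a finite set of \textit{cubes}, a finite set $D(c)$ of \textit{directions} for each cube $c$, and \textit{faces} $\partial^-_Ac$ and $\partial^+_Ac$ for each $A\subset D(c)$.
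The directions of each of these faces come with a bijection to $D(c)\setminus A$, which we suppress.
We require, compatibly with the bijections, that
$$\partial^\pm_\varnothing c=c,\qquad\partial^\pm_A\partial^\pm_Bc=\partial^\pm_{A\cup B}c,\qquad\partial^-_A\partial^+_Bc=\partial^+_B\partial^-_Ac$$
for disjoint $A,B$.
A finite precubical set is a complex, with $D(c)=\{1,\ldots,n\}$ for an $n$-cube $c$.
A \textit{cubical map} $\theta$ assigns to each cube $c$ a cube $\theta c$ and a bijection $D(c)\cong D(\theta c)$, compatibly with faces.
In particular, isomorphisms may permute directions.
The \textit{opposite} $X^\op$ is obtained by exchanging $\partial^-$ and $\partial^+$.

\textit{Vertices}, \textit{edges}, and \textit{squares} are cubes with $0$, $1$, and $2$ directions.
The \textit{lower face of $c$ spanned by $A$} is $\partial^-_{D(c)\setminus A}c$.
For $A=\varnothing$ it is the \textit{initial vertex}, and for $A=\{i\}$ it is the \textit{initial edge in direction $i$}.

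A \textit{step} is a pair $(c,i)$ with $i\in D(c)$, regarded as an arrow from $\partial^-_ic$ to $\partial^+_ic$.
It identifies the directions of its source with those of its target.
Cubes and steps form a graph $\Gamma=\Gamma(X)$.
Write $\Gamma_k$ for the part whose nodes are the $k$-cubes, so that $\Gamma_0$ is the $1$-skeleton.

\begin{defn}\label{defn:recurrent}
A complex is \textit{recurrent} if $\Gamma$ is recurrent.
A \textit{hyperplane} is a connected component of $\Gamma_1$, regarded as a set of edges.
\end{defn}

All edges of a cube $c$ in a direction $i$ lie in one hyperplane $H(i)$, and we say that $i$ \textit{belongs} to it.
The identifications of directions made by faces and steps respect hyperplanes.

\begin{eg}\label{eg:recurrent}
Strongly connected graphs are recurrent.
Products, finite covers, skeleta, unions, and cubical images of recurrent complexes are recurrent.
In particular, so is any union of images of products of cycles, such as the Salvetti complex of a partially commutative monoid.
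\end{eg}

\begin{eg}\label{eg:one.vertex}
In a complex with one vertex, write $ab=cd$ for a square whose two boundary paths are $ab$ and $cd$.
It contributes the steps $a\to d$ and $c\to b$ to $\Gamma_1$.
A $2$-dimensional complex with one vertex is recurrent as soon as these steps make $\Gamma_1$ strongly connected.
With $k$ edges, each possible step is supplied by on the order of $k^2$ possible squares.
So the proportion of sets of squares that give a recurrent complex tends to $1$ as $k\to\infty$.
\end{eg}

\subsection{Continuous}
The \textit{realization} $|X|$ is the compact Hausdorff space obtained by gluing the cubes $\I^{D(c)}$ along faces.
Write $(c;x)$ for the image of $x\in\I^{D(c)}$.
Each point is uniquely of the form $(c;x)$ with $0<x_i<1$ for all $i$; then $c$ is its \textit{carrier} and the $x_i$ are its \textit{coordinates}.
The directed paths are the finite concatenations of images of monotone paths in cubes.
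We do not distinguish a cubical map from its realization.

The \textit{length} of a directed path is the total increase of its coordinates.
It is computed by lifting to $\R$ the map
$$|X|\to\R/\Z,\qquad(c;x)\mapsto\textstyle\sum_ix_i.$$
So length is continuous, and is invariant under all homotopies of paths relative to endpoints.
A directed path of length $0$ is constant.
A directed path between vertices has integer length, and traverses a single edge if that length is $1$.
An \textit{isometry} is an isomorphism of directed spaces that preserves length.

A \textit{reparametrization} of $X$ is a family $\rho$ of continuous monotone surjections $\rho_H:\I\to\I$, one for each hyperplane $H$.
We identify it with the directed surjection
$$\rho(c;x)=\big(c;(\rho_{H(i)}(x_i))_i\big).$$
Reparametrizations form a convex set $\Rep(X)$, closed under composition.
Each is d-homotopic to the identity, by linear interpolation through $\max(\rho,\id)$.
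For a cubical map $\theta:X\to Y$ and $\rho\in\Rep(Y)$, we have $\rho\theta=\theta\rho'$ for some $\rho'\in\Rep(X)$.

A map into a realization may wander through many cubes.
The following device gives it global coordinates.

\begin{defn}\label{defn:chart}
A \textit{chart} for a continuous function $f:P\to|Y|$ consists of a finite set $E$ of \textit{events}, a continuous function $u:P\to\I^E$, and for each $p\in P$ a bijective labelling of the directions of the carrier $c_p$ of $f(p)$ by the events \textit{active} at $p$, those $\xi$ with $0<u_\xi(p)<1$.
We require the following.
\begin{enumerate}
\item[(i)] The coordinate of $f(p)$ in direction $\xi$ is $u_\xi(p)$.
\item[(ii)] For $p'$ near $p$, the labelled cube $c_p$ is the face of $c_{p'}$ obtained by setting each direction $\xi$ that is inactive at $p$ to the value $u_\xi(p)$.
\end{enumerate}
An event $\xi$ is \textit{finished} at $p$ if $u_\xi(p)=1$.
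\end{defn}

\begin{lem}\label{lem:charts}
Let $J$ be a compact interval or a point.
Let $f:\I^D\times J\to|Y|$ be a continuous family of directed maps, each sending the least and greatest corners to vertices.
Then $f$ has a chart, unique up to renaming events, in which each $u_\xi(-,\tau)$ is monotone, is $0$ at the least corner, and is $1$ at the greatest corner.
\end{lem}

The proof is given in \S\ref{sec:charts}.
We use four properties of these charts.
\begin{enumerate}
\item[(C1)] The length of the image of a monotone path is the total increase of the $u_\xi$ along it. In particular, $f$ is constant along the path if $u$ is.
\item[(C2)] If $f$ sends all corners to vertices, then the chart of its restriction to a face is obtained by discarding the events that are constant on that face.
\item[(C3)] Suppose that on a connected set no event is finished and all events in $A$ are active. Then the lower face of $c_p$ spanned by $A$ is constant there, as a labelled cube.
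\item[(C4)] For continuous monotone surjections $r_\xi:\I\to\I$, the rule $p\mapsto(c_p;(r_\xi u_\xi(p))_\xi)$ again defines a family of directed maps, which depends continuously on the $r_\xi$.
\end{enumerate}
Property (C1) follows from (i), (C2) from uniqueness, and (C3) from (ii).
For (C4), condition (ii) shows that the values at $p$ and at a nearby $p'$ have nearby coordinates in the one cube $c_{p'}$.
It also shows that the labelled carrier changes only finitely often along a monotone path.

\section{Homotopy}\label{sec:homotopy}
Section \S\ref{sec:straightening} treats homotopies that fix vertices.
Section \S\ref{sec:free} finds the hyperplanes across which vertices can move, and \S\ref{sec:collapses} and \S\ref{sec:translations} describe the two kinds of such hyperplanes.

\subsection{Straightening}\label{sec:straightening}
Let $f:|X|\to|Y|$ be a directed map that sends vertices to vertices.
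The restriction of $f$ to each cube has a chart [Lemma \ref{lem:charts}].
Suppose $f$ sends each edge $e$ to a path of length $1$.
Then $e$ has a single event, whose progress we write as $\varphi_e:\I\to\I$.
Call $f$ \textit{straight on a square} if opposite edges of the square have the same event in its chart.
In that case monotonicity gives
\begin{equation}\label{eqn:increase}
\varphi_e\leqslant\varphi_{e'}
\end{equation}
for both steps $e\to e'$ that the square contributes to $\Gamma_1$.
Call $f$ \textit{straight} if it preserves vertices, sends edges to paths of length $1$, and is straight on all squares.

\begin{lem}\label{lem:straightening}
Suppose $\Gamma_1(X)$ is recurrent.
A directed map $f:|X|\to|Y|$ is straight if and only if $f=\theta\rho$ for a cubical map $\theta$ and a reparametrization $\rho$ of $X$.
The factors are unique.
Both straightness and $\theta$ are invariant under homotopies that fix vertices.
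\end{lem}
\begin{proof}
Maps of the form $\theta\rho$ are straight.
Lengths determine $\rho$, and then $\theta$ is determined because $\rho$ is surjective.

Suppose $f$ is straight.
By (\ref{eqn:increase}) and recurrence, $\varphi_e$ depends only on the hyperplane $H$ of $e$; call it $\rho_H$.
Consider a cube $c$.
All its edges in direction $i$ have the same event, by (C2) and straightness on its squares.
An edge path from the least to the greatest corner uses each direction once and each event once.
So we can identify the events with $D(c)$.
The value $u_i(x)$ lies between the values obtained by setting all coordinates other than $x_i$ to $0$ and to $1$.
Both of these equal $\rho_{H(i)}(x_i)$.
Hence $u=\rho$ on $\I^{D(c)}$.

All events are active on the open box $B$ of points $x$ for which $\rho(x)$ is interior.
On $B$ the labelled carrier is a fixed cube $\theta c$, by (C3).
Thus
\begin{equation}\label{eqn:straight}
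f(c;x)=(\theta c;\rho(x))
\end{equation}
on the closure of $B$.
For general $x$, let $x'$ be the nearest point of that closure.
Then $u$ is constant on the segments from $\min(x,x')$ to $x$ and to $x'$.
So (\ref{eqn:straight}) holds for all $x$, by (C1).
Comparing (\ref{eqn:straight}) for $c$ and for its faces shows that $\theta$ is a cubical map.

A homotopy that fixes vertices has a single chart on each cube [Lemma \ref{lem:charts}].
The values of $u$ at corners lie in $\{0,1\}$, and so do not vary during the homotopy.
These values determine straightness.
The labelled cube $\theta c$ is locally constant during the homotopy, by (C3).
\end{proof}

Call a map \textit{rigid} if it has the form $\theta\rho$ with $\theta$ an isomorphism.
If $\Gamma_1(X)$ is recurrent, then rigidity is invariant under homotopies that fix vertices.

\subsection{Free hyperplanes}\label{sec:free}
Fix a hyperplane $H$.
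A cube \textit{avoids} $H$ if none of its directions belongs to $H$.
For a vertex $v$, let $m(v)$ be the set of edges in $H$ with initial vertex $v$.
A cube with initial vertex $v$ determines two things: its lower face spanned by the directions outside $H$, and the multiset of its initial edges in the directions belonging to $H$.

\begin{defn}
The hyperplane $H$ is \textit{future-free} if, for each vertex $v$, this rule is a bijection from the cubes with initial vertex $v$ to the pairs $(b,S)$, where $b$ is a cube with initial vertex $v$ that avoids $H$ and $S$ is a subset of $m(v)$.
It is \textit{past-free} if it is future-free in $X^\op$, and \textit{free} if it is future-free or past-free.
\end{defn}

\begin{eg}
In a graph, hyperplanes are single edges.
An edge is future-free exactly when no other edge leaves its initial vertex.
\end{eg}

\begin{lem}\label{lem:moves}
Suppose $\Gamma_1(X)$ is recurrent, and fix the following.
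\begin{enumerate}
\item For each vertex $v$, a cube $\mu(v)$ with initial vertex $v$ and all directions in $H$, such that some $\mu(v)$ has positive dimension.
\item A directed map $G:|X|\times\vec\I\to|X|$ such that $G(-,0)$ is a reparametrization and $G(v,\tau)=(\mu(v);\tau,\ldots,\tau)$ for all vertices $v$.
\end{enumerate}
Then $H$ is future-free, and the initial edges of $\mu(v)$ are all the elements of $m(v)$.
\end{lem}

The idea is that a point inside a cube must follow the initial vertex as it moves, and so must enter a cube that contains both motions.

\begin{proof}
Write $\rho=G(-,0)$.
Let $c$ be a cube with initial vertex $v$, and consider the chart of $G$ on $\I^{D(c)}\times\I$.
By (C2), its events contain $D(c)$, as the events of the face $\tau=0$.
They also contain $D(\mu(v))$, as the events of the edge $\{v\}\times\I$.
Let $E(c)$ be the union of these two sets, which may overlap.

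\stage{the cube $c^+$}
The set $W$ on which no event is finished is open and closed downwards.
It contains $(x,0)$ whenever $\rho(x)$ is interior.
Hence
$$W_c=\{(x,\tau)\in W\;:\;\rho(x)\text{ is interior and }\tau>0\}$$
is non-empty and connected.
By monotonicity, all events in $E(c)$ are active on $W_c$.
By (C3), they span a lower face $c^+$ of the carrier that is constant on $W_c$.

Apply (C3) along monotone segments in $W$.
The segment from $(x,0)$ to $(x,\tau)$ shows that $c$ is the lower face of $c^+$ spanned by $D(c)$.
If $b$ is a lower face of $c$, then some point of $W_b$ lies below some point of $W_c$.
So $b^+$ is the lower face of $c^+$ spanned by $E(b)$.
In particular, $v^+=\mu(v)$ is the lower face of $c^+$ spanned by $D(\mu(v))$.

\stage{the directions that move}
Say that $i\in D(c)$ \textit{moves} if it lies in $D(\mu(v))$, that is, if $u_i(v,1)=1$.
This depends only on the initial edge in direction $i$.
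A direction that moves belongs to $H$, because it is a direction of the face $\mu(v)$ of $c^+$.
If $e\to e'$ is a step of $\Gamma_1$ and $e$ moves, then $e'$ moves, by monotonicity of $u_i$ on the corresponding square.
As $H$ is strongly connected, either all of its edges move or none does.

Choose $v$ with $\mu(v)$ of positive dimension, and $c$ of largest dimension among the cubes with initial vertex $v$.
Then $E(c)=D(c)$, and so some direction of $c$ moves.
Hence, in every cube, the directions that move are exactly those belonging to $H$.

\stage{freeness}
Each $e\in m(v)$ now determines an event $\iota(e)\in D(\mu(v))$.
A direction of $c$ with initial edge $e$ is the event $\iota(e)$.
So distinct directions of $c$ belonging to $H$ have distinct initial edges.
Since $e^+=\mu(v)$, the initial edge of $\mu(v)$ in direction $\iota(e)$ is $e$.
It follows that $\iota:m(v)\to D(\mu(v))$ is a bijection.

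Let $b$ avoid $H$ and have initial vertex $v$, and let $S\subset m(v)$.
The lower face of $b^+$ spanned by $D(b)\cup\iota(S)$ determines the pair $(b,S)$.
If any cube $c$ determines $(b,S)$, then $E(c)=E(b)$, hence $c^+=b^+$, and hence $c$ is that lower face.
\end{proof}

We need some notation for a future-free hyperplane $H$.
For a cube $c$ with initial vertex $v$, let $m(c)$ consist of those elements of $m(v)$ that are not initial edges of $c$.
For $S\subset m(c)$, there is a unique cube $c*S$ having $c$ as a lower face and additional directions with initial edges $S$.
Write
$$c\cdot S=\partial^+_S(c*S).$$
For $A\subset D(c)$, the face $\partial^+_A(c*S)$ equals $(\partial^+_Ac)*S'$ for a unique $S'$ in bijection with $S$.
This defines an injection $m(c)\to m(\partial^+_Ac)$, called \textit{transport}, which is compatible with composition of faces.
In particular, $m(c)\setminus S$ is transported into $m(c\cdot S)$.

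An \textit{$H$-step} is a step $(c,i)$ with $i$ belonging to $H$, and an \textit{$H$-path} is a path of $H$-steps in $\Gamma$.
The $H$-steps out of $c$ are the steps $c\to c\cdot\eta$ for $\eta\in m(c)$.
Two distinct ones, along $\eta$ and $\zeta$, are each followed by an $H$-step to $c\cdot\{\eta,\zeta\}$.
Tiling by such diamonds gives \textit{confluence}: $H$-paths from $c$ to $c_1$ and to $c_2$ extend to a common endpoint.
The extension from $c_2$ is no longer than the given path to $c_1$, and the two resulting identifications of directions agree.

\subsection{Collapses}\label{sec:collapses}
Call a hyperplane \textit{collapsible} if it is free and no cycle of the $1$-skeleton consists of its edges.
We treat the future-free case; the other case follows by passing to $X^\op$.

Let $H$ be future-free and collapsible, and let $N$ be the number of vertices.
Initial vertices turn $H$-paths into paths of edges in $H$, so every $H$-path has fewer than $N$ steps.
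Call a cube $b$ \textit{terminal} if it avoids $H$ and $m(b)=\varnothing$.
By confluence, each cube $b$ avoiding $H$ leads by $H$-paths to a unique terminal cube $\bar b$, with a well-defined identification of directions.
Faces of $b$ and corresponding faces of $b\cdot\eta$ are joined by $H$-steps.
Hence the terminal cubes form a complex $X/H$, in which the faces of $b$ are the cubes $\overline{\partial^\pm_Ab}$.
Define a directed surjection
$$q:|X|\to|X/H|,\qquad q(b*S;x,y)=(\bar b;x),$$
where $b$ avoids $H$, $x\in\I^{D(b)}$, and $y\in\I^S$.

\begin{prop}\label{prop:collapse}
For a collapsible hyperplane $H$, the map $q$ is a d-equivalence.
The complex $X/H$ has fewer cubes than $X$.
If $\Gamma_k(X)$ is recurrent, then so is $\Gamma_k(X/H)$.
\end{prop}

The idea is to run every action of $H$ as soon as it becomes available.
This would be discontinuous if the other actions stood still.
So we let each of them run at a speed equal to its progress.

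\begin{proof}
The second claim is clear.
A step of $X/H$ is a step of $X$.
Take a cycle through it in $\Gamma_k(X)$, delete the $H$-steps, and replace the remaining cubes by their terminal cubes.
This proves the third claim.

\stage{a semiflow}
Write a point of $|X|$ as $(b*m(b);x,y)$, where $b$ avoids $H$, $0<x_i<1$, and $0\leqslant y_\eta<1$.
Let it evolve as $(b*m(b);e^tx,y+t)$ until some coordinate reaches $1$.
Then rewrite the point in the same form and continue.
No new direction outside $H$ ever appears, and a new direction in $H$ needs a full unit of time.
So the process is defined for all $t\geqslant0$, and gives functions $\Psi_t$ with $\Psi_s\Psi_t=\Psi_{s+t}$.
We have
\begin{equation}\label{eqn:equivariance}
q\Psi_t=\epsilon_tq,
\end{equation}
where $\epsilon_t$ is the reparametrization $x\mapsto\min(1,e^tx)$.

\stage{$\Psi$ is a directed map}
It suffices to consider $0\leqslant t\leqslant1/2$ and points $x\in\I^{D(c)}$ of one closed cube $c$.
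Let $\tau_i(x)\in[0,\infty]$ be $1-x_i$ if $i$ belongs to $H$, and $-\log x_i$ otherwise.
This is the time at which coordinate $i$ reaches $1$.
For $w\subset D(c)$ put $c_w=\partial^+_wc$.
By transport, regard the sets $m(c_w)$ as subsets of $m(c_{D(c)})$, increasing with $w$.
An element $\eta$ of that set becomes available at time
$$s_\eta(x)=\min_{w\,:\,\eta\in m(c_w)}\;\max_{i\in w}\;\tau_i(x),$$
where the empty maximum is $0$.
The function $s_\eta$ is continuous and order-reversing.
Let
$$K_w=\{(x,t)\;:\;\tau_i(x)\leqslant t\text{ for }i\in w,\quad\tau_i(x)\geqslant t\text{ for }i\notin w\}.$$
On $K_w$, the point $\Psi_t(c;x)$ lies in $c_w*m(c_w)$.
Its coordinate in a direction $i\notin w$ is $x_i+t$ or $e^tx_i$, according to whether $i$ belongs to $H$.
Its coordinate in a direction $\eta\in m(c_w)$ is $t-s_\eta(x)$.
These coordinates are continuous and monotone in $(x,t)$.
The sets $K_w$ form a finite closed cover, and a monotone path passes through them in order of increasing $w$.
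Hence $\Psi$ is continuous and directed in $(x,t)$.

\stage{the homotopy inverse}
Let $n$ be the dimension of $X$ and put $L=(n+1)(N+1)$.
Suppose $q(p)=q(p')$.
Along the trajectories of $p$ and $p'$, coordinates outside $H$ reach $1$ at the same times, and there are at most $n$ such times.
So some open subinterval of $[0,L]$ of length $N+1$ contains none of them.
During this subinterval the cube $b$ changes only by $H$-steps, at least once per unit of time until it is terminal.
Hence at some moment both trajectories have terminal carriers.
The map $q$ is injective on points with terminal carriers.
So the trajectories meet, by (\ref{eqn:equivariance}), and $\Psi_L(p)=\Psi_L(p')$.

Thus $\Psi_L=jq$ for a function $j$.
It is continuous because $q$ is a quotient map.
It is directed because each cube of $X/H$ is a cube of $X$, on which $q$ preserves coordinates.
Finally, $\Psi$ is a d-homotopy from the identity to $jq$, and $qj=\epsilon_L$ by (\ref{eqn:equivariance}).
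\end{proof}

\subsection{Translations}\label{sec:translations}
Let $1_H\in\R^{D(c)}$ be the indicator vector of the directions belonging to $H$.

\begin{defn}\label{defn:translational}
A hyperplane $H$ is \textit{translational of rank $r\geqslant1$} if the following hold.
\begin{enumerate}
\item $H$ is future-free and past-free, and exactly $r$ of its edges leave and enter each vertex.
\item There is a continuous action $T^H$ of $\R$ on $|X|$ by isometries such that $T^H_1$ is an automorphism of $X$ and
$$T^H_t(c;x)=(c;x+t1_H)$$
whenever $c$ has $r$ directions in $H$ and both $x$ and $x+t1_H$ lie in $\I^{D(c)}$.
\end{enumerate}
A \textit{translation} is a composite of maps of the form $T^H_t$.
\end{defn}

No cube then has more than $r$ directions in $H$.
Each point lies in a cube having exactly $r$, with the corresponding coordinates in $[0,1)$.
So the action is unique.
It adds $t$ modulo $1$ to these $r$ coordinates, and leaves the coordinates in other hyperplanes unchanged.
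The definition is invariant under passage to $X^\op$.

\begin{prop}\label{prop:translation}
In a connected recurrent complex, every free hyperplane is collapsible or translational.
\end{prop}

The proof is combinatorial and is given in \S\ref{sec:schedules}.

\section{Cores}\label{sec:cores}

\subsection{Definition}
\begin{defn}
A \textit{core} is a connected complex in which $\Gamma_1$ is recurrent and every free hyperplane is translational.
\end{defn}

Start with a connected recurrent complex $X$, and collapse hyperplanes until none is collapsible.
The process stops at a connected recurrent complex d-equivalent to $X$ [Proposition \ref{prop:collapse}].
That complex is a core [Proposition \ref{prop:translation}], and we call it a \textit{core of $X$}.

\begin{eg}
The cores among strongly connected graphs are the point, the single loop, and the graphs in which all in-degrees and out-degrees are at least $2$.
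\end{eg}

Cores also exist under a hypothesis that involves only the $2$-skeleton.
The following is proven at the end of \S\ref{sec:schedules}.

\begin{prop}\label{prop:variation}
Suppose $\Gamma_0(X)$ is strongly connected, $\Gamma_1(X)$ is recurrent, and no square has both directions in one hyperplane.
Then $|X|$ is d-equivalent to the realization of a core.
\end{prop}

\subsection{Rigidity}
Let $f:|X|\to|Y|$ be a directed map and $H$ a hyperplane of $Y$.
The \textit{critical values} of $H$ are the coordinates of the points $f(v)$, for vertices $v$, in the directions belonging to $H$.
A \textit{threshold} is a choice of non-critical value $s_H\in(0,1)$ for each $H$.
A \textit{rounding} of $f$ at $s$ is a composite $\sigma f$, where $\sigma\in\Rep(Y)$ and each $\sigma_H$ sends critical values below $s_H$ to $0$ and critical values above $s_H$ to $1$.

Roundings preserve vertices and are homotopic to $f$.
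By convexity, any two roundings at $s$ are joined by a homotopy that fixes vertices.
A map that preserves vertices has no critical values, and is a rounding of itself.

\begin{lem}\label{lem:roundings}
Let $X$ and $Y$ be cores, and suppose $f:|X|\to|Y|$ has a rigid rounding.
Then every rounding of every map homotopic to $f$ is rigid.
Moreover, $f$ is a rigid map followed by a translation.
\end{lem}
\begin{proof}
Whether a rounding is rigid depends only on its threshold [Lemma \ref{lem:straightening}].

\stage{crossing a critical value}
Let $s$ and $s'$ be thresholds that differ only at $H$, with exactly one critical value $t$ between $s'_H$ and $s_H$, and with $s'_H<s_H$.
Choose roundings $\sigma f$ and $\sigma'f$ at $s$ and $s'$ such that $\sigma_H\leqslant\sigma'_H$ and $\sigma_K=\sigma'_K$ for $K\neq H$.
Then
$$G_\tau=\big((1-\tau)\sigma+\tau\sigma'\big)f$$
is a directed map $|X|\times\vec\I\to|Y|$.
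Each vertex $v$ travels along the diagonal of a face $\mu(v)$ of the carrier of $f(v)$.
The directions of $\mu(v)$ are the directions in $H$ where $f(v)$ has coordinate $t$.

Suppose $G_0=\theta\rho$ is rigid.
Lemma \ref{lem:moves}, applied to $\theta^{-1}G$, shows that $H$ is future-free and that each $\mu(v)$ is spanned by all edges of $H$ leaving $G_0(v)$.
If instead $G_1$ is rigid, the same lemma for opposite complexes shows that $H$ is past-free and that each $\mu(v)$ is spanned by all edges of $H$ entering $G_1(v)$.
In either case $H$ is translational, say of rank $r$, and every $\mu(v)$ has dimension $r$.

Hence $T^H_{-\tau}G_\tau$ is a homotopy from $G_0$ to $T^H_{-1}G_1$ that fixes vertices.
Since $T^H_{-1}$ is an automorphism, both $G_0$ and $G_1$ are rigid [Lemma \ref{lem:straightening}].
We can pass between any two thresholds by crossing one critical value at a time.
So all roundings of $f$ are rigid.

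\stage{homotopies}
Let $F$ be a homotopy and $s$ a threshold for $F_{\tau_0}$.
Take $\sigma_H$ to rise from $0$ to $1$ within a very small interval around $s_H$.
For $\tau$ near $\tau_0$, the maps $\sigma F_\tau$ are roundings, and they form a homotopy that fixes vertices.
So the existence of a rigid rounding of $F_\tau$ is locally constant in $\tau$.
This proves the first claim.

\stage{factorization}
Let $t_H$ be a critical value of $H$ for $f$.
We saw that $H$ is translational of some rank $r$, and that every $f(v)$ has $r$ coordinates in $H$ equal to $t_H$.
So $f(v)$ has no other coordinate in $H$.
Let $T$ be a composite of the maps $T^H_{t_H}$, one for each $H$ that has a critical value.
Then $T^{-1}f$ preserves vertices and is homotopic to $f$.
It is therefore rigid.
\end{proof}

In particular, a self-map of a core that preserves vertices and is homotopic to the identity is rigid.

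\begin{lem}\label{lem:equivalences}
An h-equivalence $f:|X|\to|Y|$ between cores that preserves vertices is rigid.
\end{lem}
\begin{proof}
By rounding, choose a homotopy inverse $g$ that preserves vertices.
Then $gf$ and $fg$ are rigid [Lemma \ref{lem:roundings}].

\stage{edges}
Neither $f$ nor $g$ is constant on an edge, so both send edges to paths of length at least $1$.
Let $f$ send an edge $e$ to a path of length $n$.
Cut this path into monotone segments in cubes.
Replace each segment by an edge path between the initial vertices of the carriers of its endpoints.
By convexity of cubes, the result is homotopic to the original path relative to endpoints, and so it has $n$ edges.
Hence $gf$ sends $e$ to a path of length at least $n$.
Thus $n=1$.
By symmetry, $g$ also sends edges to edges.

\stage{squares}
Suppose $f$ is not straight on a square $c$, with coordinates $(x_1,x_2)$.
Then both initial edges of $c$ have one event $\xi$, and both remaining edges have the other event $\zeta$.
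We claim that some point $x$ satisfies
\begin{equation}\label{eqn:corner}
u_\xi(x)=0,\qquad u_\zeta(x)=1.
\end{equation}
Otherwise there is $\varepsilon>0$ such that $u_\xi\geqslant\varepsilon$ or $u_\zeta\leqslant1-\varepsilon$ at every point.
Choose $r_\xi$ equal to $1$ on $[\varepsilon,1]$ and $r_\zeta$ equal to $0$ on $[0,1-\varepsilon]$.
By (C4) and linear interpolation, $f|_c$ is homotopic relative to corners to a map $f'$ into the $1$-skeleton.
Then $gf'$ also lands in the $1$-skeleton.

But $gf'$ is homotopic relative to corners to $gf|_c$, which is straight.
So its two events can be numbered in such a way that $u_i=0$ where $x_i=0$ and $u_i=1$ where $x_i=1$.
By the Poincar\'e--Miranda theorem, both equal $1/2$ at some point.
The image of that point has a square as its carrier, a contradiction.

Let $x$ satisfy (\ref{eqn:corner}), and let $e\to e'$ be the step from the edge $x_2=0$ to the edge $x_2=1$.
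Then
$$\varphi_e(x_1)=u_\xi(x_1,0)=0,\qquad\varphi_{e'}(x_1)=u_\zeta(x_1,1)=1.$$
So $\varphi_e\leqslant\varphi_{e'}$ and $\varphi_e\neq\varphi_{e'}$.
The same holds for the other step contributed by $c$.
Together with (\ref{eqn:increase}), this shows that $\varphi_e$ never decreases along $\Gamma_1$, and changes across each square on which $f$ is not straight.
Since $\Gamma_1$ is recurrent, there is no such square.

\stage{conclusion}
Thus $f=\theta\rho$, and symmetrically $g=\theta'\rho'$, with $\theta,\theta'$ cubical [Lemma \ref{lem:straightening}].
By uniqueness of these factorizations, $\theta'\theta$ and $\theta\theta'$ are isomorphisms.
So $\theta$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm:rigidity}
For cores $X$ and $Y$, every h-equivalence $|X|\to|Y|$ factors uniquely as a reparametrization followed by an isometry.
Every isometry is an isomorphism of complexes followed by a translation.
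\end{thm}
\begin{proof}
A rounding of an h-equivalence $f$ is rigid [Lemma \ref{lem:equivalences}].
Hence $f=T\theta\rho$ for a translation $T$, an isomorphism $\theta$, and a reparametrization $\rho$ [Lemma \ref{lem:roundings}].
In any factorization $f=j\rho$ with $j$ an isometry, $\rho_H(t)$ is the length of the image under $f$ of the segment $[0,t]$ of an edge in $H$.
This determines $\rho$, and hence $j$.
If $f$ is itself an isometry, then $\rho$ is the identity.
\end{proof}

\begin{thm}\label{thm:classification}
The following are equivalent for connected recurrent complexes $X$ and $Y$.
\begin{enumerate}
\item $|X|$ and $|Y|$ are h-equivalent.
\item $|X|$ and $|Y|$ are d-equivalent.
\item A core of $X$ is isomorphic to a core of $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
Each complex is d-equivalent to each of its cores, so (3) implies (2).
Certainly (2) implies (1).
Given (1), any core of $X$ is h-equivalent to any core of $Y$, and hence isomorphic to it [Theorem \ref{thm:rigidity}].
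\end{proof}

In particular, the core of $X$ does not depend on the order of the collapses, up to isomorphism.
The same proof classifies the complexes of Proposition \ref{prop:variation}.
Write $\Isom(X,Y)$ for the space of isometries $|X|\to|Y|$.

\begin{cor}\label{cor:derived}
For cores $X$ and $Y$, composition is a homeomorphism from
$$\Isom(X,Y)\times\Rep(X)$$
onto the space of h-equivalences $|X|\to|Y|$.
The group $\Isom(X,X)$ is a compact Lie group.
Its identity component is a torus, whose dimension is the number of translational hyperplanes.
\end{cor}
\begin{proof}
Let $H\neq K$ be translational and let $s,t\in\I$.
The maps $T^H_tT^K_s$ and $T^K_sT^H_t$ agree on each vertex $v$.
Indeed, both send $v$ to the point $t1_H+s1_K$ of the cube spanned by all edges of $H$ and $K$ leaving $v$.
So the commutators form a family of maps that fix vertices, and this family contains the identity.
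Each commutator is therefore a reparametrization [Lemma \ref{lem:straightening}].
It preserves length, so it is the identity.

Thus translations form a quotient of $\R^k$, where $k$ is the number of translational hyperplanes.
The kernel lies in $\Z^k$, because other parameters move vertices to points that are not vertices.
It has finite index in $\Z^k$, because $X$ has finitely many automorphisms.
So translations form a $k$-torus.
The group $\Isom(X,X)$ is a finite union of its cosets [Theorem \ref{thm:rigidity}].

Composition is a continuous bijection [Theorem \ref{thm:rigidity}].
The factor $\rho$ is given by lengths, and so depends continuously on $f$.
Then so does the factor $j$, by uniqueness and compactness of $\Isom(X,Y)$.
\end{proof}

Since $\Rep(X)$ is convex, the space of self-equivalences of any connected recurrent complex is homotopy equivalent to the isometry group of its core.

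\subsection{Applications}
The first application bounds state space reduction.

\begin{cor}\label{cor:minimal}
If a complex $Y$, not necessarily recurrent, is h-equivalent to a core $X$, then $Y$ has at least as many vertices as $X$.
\end{cor}
\begin{proof}
Round an equivalence $f:|X|\to|Y|$ and an inverse $g$.
Then $gf$ is rigid [Lemma \ref{lem:roundings}], and so $f$ is injective on vertices.
\end{proof}

We use the theorem of Wall that a finite connected $2$-complex with free fundamental group is homotopy equivalent to a wedge of circles and $2$-spheres \cite[Proposition 3.3]{Wall}.
As input to an algorithm, a complex is given by its codimension one faces and their bijections of directions.

\begin{cor}\label{cor:decidable}
Directed homotopy equivalence of connected recurrent complexes is decidable, and is polynomial-time equivalent to graph isomorphism.
Classical homotopy equivalence of connected recurrent complexes is undecidable, already in dimension $2$.
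\end{cor}
\begin{proof}
Testing collapsibility and forming $X/H$ take polynomial time, and hence so does computing a core.
A complex is encoded by a relational structure of bounded arity on its cubes and steps.
So isomorphism of cores reduces to graph isomorphism.
Conversely, given a non-empty simple undirected graph, add two vertices adjacent to all other vertices, and replace each edge by two opposite edges.
The result is a core that determines the original graph.
The first claim follows [Theorem \ref{thm:classification}].

Consider a finitely presented group $G$.
Rewrite its presentation so that the generating set $S$ contains a symbol $e$ for the identity and a symbol $\bar a$ for the inverse of each $a\in S$, with $\bar{\bar a}=a$, and so that the remaining relations have the form $ab=c$.
Let $X$ have one vertex, an edge $x_a$ for each $a\in S$, and squares
$$x_ex_a=x_ax_e,\qquad x_ex_e=x_{\bar a}x_a,\qquad x_ax_b=x_cx_e,$$
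the first two for each $a\in S$ and the last for each relation $ab=c$.
The middle squares give steps $x_e\to x_a$ and $x_{\bar a}\to x_e$.
So $X$ is recurrent [Example \ref{eg:one.vertex}].
The element $x_e$ is central in $\pi_1|X|$, and the elements $x_ax_e^{-1}$ satisfy exactly the relations of $G$.
So $\pi_1|X|\cong G\times\Z$.

Let $Y$ have one vertex, one edge, and as many squares as the Euler characteristic of $X$.
Then $Y$ is recurrent, has fundamental group $\Z$, and has the same Euler characteristic as $X$.
By Wall's theorem, $|X|$ and $|Y|$ are classically homotopy equivalent if and only if $G$ is trivial.
Triviality of $G$ is undecidable \cite{Rabin}.
\end{proof}

Next, let $G\subset\Z^n\rtimes\Sigma_n$ act freely and cocompactly on $\R^n$.
The integer grid descends to a complex $\R^n/G$.
We call its realization a \textit{closed cubulated conal manifold}.
The complex is an image of a product of cycles, and so it is recurrent.

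\begin{cor}\label{cor:conal}
Two closed cubulated conal manifolds are h-equivalent if and only if they are isomorphic as directed spaces.
\end{cor}
\begin{proof}
It suffices to show that collapsing a hyperplane $H$ of $\R^n/G$ yields a complex of the same kind with an isomorphic realization [Theorem \ref{thm:classification}].
The preimage of $H$ is a $G$-invariant family of slabs $a\leqslant x_i\leqslant a+1$.
The collapse shrinks the corresponding unit intervals on the coordinate axes.
No axis is shrunk entirely, because $H$ contains no cycle.
The stabilizer in $G$ of a coordinate acts on that axis, before and after shrinking, through the same infinite cyclic group of translations.
For one coordinate in each orbit, choose an equivariant increasing homeomorphism from the axis to the shrunken axis.
Use $G$ to carry these homeomorphisms to the other axes.
Their product is a $G$-equivariant isomorphism of directed spaces from the original grid to the shrunken grid.
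\end{proof}

\begin{eg}
A Lorentzian torus $\R^2/G$, with $G\subset\Z^2$, is a core exactly when $G$ projects onto both factors.
Then
$$G=\{(a,b)\;:\;b\equiv qa\bmod k\}$$
for some $k\geqslant1$ and some unit $q$ modulo $k$.
Isomorphisms lift to symmetries of the directed grid, which can at most translate and exchange the axes.
So the tori with parameters $(k,q)$ and $(k',q')$ are equivalent exactly when $k=k'$ and $q'\equiv q^{\pm1}\bmod k$.
The torus studied in \cite{K2} is the case $k=1$.
\end{eg}

The last application uses a theorem of Ziemia\'nski \cite{Z2}: the space of directed paths between two vertices of a precubical set is weakly equivalent to the nerve of its category of \textit{cube chains}.
A cube chain is a sequence of cubes of positive dimension, each ending at the initial vertex of the next, and morphisms refine cubes into chains of their faces.
When there is only one vertex, concatenation makes this nerve a topological monoid, graded by length.

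\begin{prop}\label{prop:paths}
There are two recurrent complexes, each with one vertex, three edges, and eight squares, such that
\begin{enumerate}
\item their realizations are classically homotopy equivalent;
\item their monoids of cube chains are homotopy equivalent through graded homomorphisms, so that they have isomorphic fundamental monoids and weakly equivalent spaces of directed loops of each length;
\item their realizations are not h-equivalent.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T$ be an undirected tree whose vertices are the nine words of length two in the letters $a,b,c$.
Let $X_T$ have one vertex, edges $a,b,c$, and a square $w=w'$ for each edge $\{w,w'\}$ of $T$.
Let $T_1$ be the star with center $aa$.
Obtain $T_2$ from it by replacing $\{aa,ab\}$ with $\{bb,ab\}$.
Both complexes have fundamental group $\Z$ and the same Euler characteristic.
So (1) follows from Wall's theorem.

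The cube chains of $X_T$ are the words in the three letters and the edges of $T$.
They form the face poset of a cube complex $M(T)$.
This is the topological monoid generated by the letters and the points of $T$, subject to the relation that each vertex of $T$ is the product of its two letters.
Maps of trees that fix vertices induce graded homomorphisms, and homotopies of such maps induce homotopies through graded homomorphisms.
Any two trees on the same vertex set are homotopy equivalent relative to that set.
Hence (2).

The squares $aa=bb$ and $aa=cc$ make $\Gamma_1$ strongly connected in both complexes.
The unique hyperplane is not free, because its three edges span no $3$-cube.
So both complexes are recurrent cores.
An isomorphism between them would induce an isomorphism $T_1\cong T_2$, but $T_2$ is not a star.
Hence (3) [Theorem \ref{thm:classification}].
\end{proof}

\section{Conclusion}\label{sec:conclusion}
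For recurrent systems, directed homotopy removes forced delays and retains everything else.
This limits what it can do for state space reduction, and is also what makes the classification effective.
It further shows that a complete theory of state spaces with loops must record which actions persist along which cycles, and not only which executions can be deformed into one another [Proposition \ref{prop:paths}].
A general finite precubical set has both recurrent and transient steps.
The results here describe the case in which all steps are recurrent, and we leave the mixed case open.

\appendix

\section{Charts}\label{sec:charts}
Consider a point $y=(c;x)$ of $|Y|$, with $c$ its carrier, and a small $\varepsilon>0$.
Take those points $(c';x')$ for which rounding the coordinates within $\varepsilon$ of $0$ or $1$ exhibits $c$ as a face of $c'$, with the remaining coordinates within $\varepsilon$ of $x$.
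These points form an open neighborhood of $y$.
Over it, each direction of $c$ determines a direction of the carrier, its \textit{continuation}, whose coordinate varies continuously.
Continuation is locally transitive.
Condition (ii) of Definition \ref{defn:chart} says that events follow continuation.

\begin{proof}[proof of Lemma \ref{lem:charts}]
We build the chart in three stages.

\stage{one path}
A directed path $\gamma$ between vertices is a finite concatenation of monotone paths in cubes.
A direction of the carrier at one time continues forwards until its coordinate reaches $1$, and backwards until its coordinate reaches $0$.
Take these maximally continued directions as the events, and extend their coordinates by $0$ and $1$.
This is the only chart of the required kind.
Each event contributes $1$ to the length, so the number of events is the length of $\gamma$.

\stage{families of paths}
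Let $(\gamma_z)_{z\in Z}$ be a continuous family of such paths.
Fix $z$ and $0<\varepsilon<1/4$.
For each event $\xi$ of $\gamma_z$, choose a compact interval $K_\xi$ on which $\xi$ is active and $u_\xi$ rises from below $\varepsilon$ to above $1-\varepsilon$.
Choose these intervals so that $K_\xi$ meets $K_\zeta$ whenever $\xi$ and $\zeta$ are active at a common time.

For $z'$ near $z$, continue $\xi$ from $\gamma_z(t)$ to $\gamma_{z'}(t)$ for $t\in K_\xi$.
This singles out an event $\xi'$ of $\gamma_{z'}$ whose progress is within $\varepsilon$ of $u_\xi$ on $K_\xi$.
By monotonicity, it is within $2\varepsilon$ of $u_\xi$ everywhere.

Distinct events $\xi,\zeta$ give distinct events $\xi',\zeta'$.
For either $\xi$ and $\zeta$ are distinct directions at some time in $K_\xi\cap K_\zeta$, or else $u_\xi$ and $u_\zeta$ differ by $1$ at some time.
Length is locally constant in $z$, so $\xi\mapsto\xi'$ is a bijection.
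Thus the events form a finite covering space of $Z$, on which progress is continuous and labels follow continuation.

\stage{families of cubes}
Let $\Lambda$ be the convex set of monotone paths in $\I^D$ from the least to the greatest corner.
Apply the previous stage to the paths $f(\lambda(-),\tau)$, for $(\lambda,\tau)\in\Lambda\times J$.
The parameter space is convex, so the covering is trivial.
Let $E$ be its set of sheets.

Fix $p=(x,\tau)$.
The pairs $(\lambda,t)$ with $\lambda(t)=x$ form a path-connected space.
Over it, an event is unstarted, finished, or a particular direction of the carrier of $f(p)$, and this state is locally constant.
So the state depends only on $p$.
This defines $u(p)$ and the labelling.

Evaluating on the broken line that passes through $x$ at time $1/2$ gives continuity and condition (ii).
Evaluating on a path through two comparable points gives monotonicity.
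Uniqueness follows from uniqueness for paths.
\end{proof}

\section{Schedules}\label{sec:schedules}
Fix a future-free hyperplane $H$ of $X$.
The \textit{rank} of a cube $c$ is the size of $m(c)$.
A \textit{schedule} from $c$ is an infinite sequence
$$c_0=c,\qquad c_{n+1}=c_n\cdot S_n,\qquad S_n\subset m(c_n).$$
The \textit{speed} of $c$ is the largest $p$ such that some schedule from $c$ has $|S_n|\geqslant p$ for all large $n$.

\begin{lem}\label{lem:speed}
Speed does not decrease along steps.
\end{lem}
\begin{proof}
Consider a step $(b,i)$ from $c$ to $c'$ and a schedule from $c$.
Say that the step is \textit{absorbed} if it is the $H$-step along some $\eta\in S_0$.
In that case $c_1=c'\cdot S'$, where $S'$ is the transport of $S_0\setminus\{\eta\}$, and $c',c_1,c_2,\ldots$ is a schedule.
Otherwise $S_0\subset m(b)$, and $(b\cdot S_0,i)$ is a step from $c_1$ to $c'\cdot S_0'$, where $S'_0$ is the transport of $S_0$.
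Repeat the argument with this step.
We obtain a schedule from $c'$ whose sets have the same sizes as the $S_n$, with at most one exception.
\end{proof}

The idea of the next proof is to suspend as many actions outside $H$ as possible.
What remains is a closed manifold, on which running $H$ is reversible.
We then release the suspended actions one at a time.

\begin{proof}[proof of Proposition \ref{prop:translation}]
We may assume that $H$ is future-free and contains a cycle.
Speed is constant on each component of $\Gamma$, by Lemma \ref{lem:speed} and recurrence.
Let $r$ be the common speed of the vertices.
The cycle shows that $r\geqslant1$.

A \textit{frame} on a cube $c$ is an ordering of $m(c)$.
Consider a set $\Sigma$ of cubes of rank $r$ avoiding $H$ that is closed under $H$-steps.
For a frame $\phi=(\eta_1,\ldots,\eta_r)$ on $c\in\Sigma$, let $\alpha_i\phi$ be the following frame on $c\cdot\eta_i$.
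In each position $j\neq i$ it has the transport of $\eta_j$, and in position $i$ it has the one remaining element of $m(c\cdot\eta_i)$.
Call $\Sigma$ \textit{steady} if each $\alpha_i$ permutes the frames on its members, or equivalently if each frame is periodic under each $\alpha_i$.
Unions of steady sets are steady.
We will show that the set of all cubes avoiding $H$ is steady.

\stage{components with only $H$-steps}
Let $Z$ be a component of $\Gamma$ whose cubes avoid $H$ and whose steps are all $H$-steps.
Let $p$ be the largest rank in $Z$; it is positive because $r\geqslant1$.
Every step out of a cube $c*S$ with $c\in Z$ is an $H$-step, since otherwise a lower face of it would be another kind of step out of $c$.

Let $c\in Z$ have rank $p$, and let $\eta\in m(c)$.
The step $(c*m(c),\eta)$ has target $(c\cdot\eta)*S$ with $|S|=p-1$.
By recurrence some step leaves this target, and it is an $H$-step.
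So $c\cdot\eta$ has rank $p$.
As $Z$ is strongly connected, all its cubes have rank $p$.
Their initial vertices then have speed $p$, and so $p=r$.

Exactly one step leaves each cube $c*S$ with $c\in Z$ and $|S|=r-1$, and its target is of the same form.
By recurrence, these steps permute such cubes.
Omitting the $i$th entry identifies a frame with such a cube together with an ordering of $S$.
Under this identification, $\alpha_i$ follows the unique step.
Hence $Z$ is steady.

\stage{the speed of $H$}
Such components $Z$ exist, among the cubes of largest dimension that avoid $H$.
So there is a vertex $v$ from which all $H$-paths lead to vertices of rank $r$.
An edge in $m(v)$, regarded as a cube, then has speed at most $r-1$.
Since $H$ is a component of $\Gamma$,
\begin{equation}\label{eqn:slow}
\text{every edge of $H$ has speed at most $r-1$.}
\end{equation}

\stage{downward induction}
Assume that the $(k+1)$-cubes avoiding $H$ form a steady set, possibly empty.
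Let $\Sigma$ be the set of their $k$-dimensional lower faces.
Passing to such a lower face preserves $m$ and commutes with $H$-steps and the $\alpha_i$.
So $\Sigma$ is steady.
We claim that $\Sigma$ also contains the target $c=\partial^+_ib$ of every step $(b,i)$ in which $b$ is a $(k+1)$-cube avoiding $H$.

The permutation $\alpha_r\cdots\alpha_1$ takes frames on $b$ to frames on $b\cdot m(b)$.
So the schedule $b_0=b$, $b_{n+1}=b_n\cdot m(b_n)$ is periodic, even when we keep track of the direction $i$.
The faces $c_n=\partial^+_ib_n$ form a periodic schedule from $c$ with $|S_n|=r$ for all $n$.
By recurrence, a path in $\Gamma$ leads from $c$ to $\partial^-_ib$.
Its longest initial $H$-path ends in $\Sigma$.

We show by induction on $l$ that $c\in\Sigma$ whenever an $H$-path of length $l$ leads from some $c_n$ into $\Sigma$.
For $l=0$, this holds because an $H$-path leads from $c_n$ back to $c$.
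Otherwise let the path begin along $\eta\in m(c_n)$.
Carry this step along the schedule, as in the proof of Lemma \ref{lem:speed}.
If it were never absorbed, the successive transports of $\eta$ would form a schedule from the edge $\eta$ with all sets of size $r$.
That contradicts (\ref{eqn:slow}).
So an $H$-path leads from $c_n\cdot\eta$ to some $c_{n'}$.
By confluence, an $H$-path of length less than $l$ leads from $c_{n'}$ into $\Sigma$.
The claim follows.

Thus $\Sigma$ is closed under all steps.
A component of $k$-cubes avoiding $H$ either has only $H$-steps, or meets $\Sigma$ and hence lies in $\Sigma$.
So the $k$-cubes avoiding $H$ form a steady set, which completes the induction.

\stage{the flow}
All cubes avoiding $H$ now have rank $r$, so transport to their faces is bijective.
Hence the framed cubes avoiding $H$ form a complex $F$, and the $\alpha_i$ are automorphisms of $F$.

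We check that they commute.
The frames $\alpha_i\alpha_j\phi$ and $\alpha_j\alpha_i\phi$ lie on the same cube, with the same identification of directions, and agree outside positions $i\neq j$.
So they are equal or differ by the transposition $\pi$ of those positions.
Since $\pi\alpha_j=\alpha_i\pi$ and $\pi\alpha_i=\alpha_j\pi$, the second case gives
$$\alpha_i\alpha_j\phi=\pi\alpha_j\alpha_i\phi=\alpha_i\alpha_j\pi\phi.$$
Then $\phi=\pi\phi$, which is impossible.

Thus $\Z^r\rtimes\Sigma_r$ acts on $F\times\R^r$, where $\R^r$ carries the integer grid.
A vector $n$ acts by $\alpha^{-n}$ on $F$ and by adding $n$ on $\R^r$.
A permutation reorders frames and coordinates.
Send the cube $\phi\times(n+\I^r)$ to $c*m(c)$, where $\alpha^n\phi$ is a frame on $c$, matching the $i$th coordinate with the $i$th entry of that frame.
By the definition of the $\alpha_i$, this is compatible with faces.

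The action is free on cubes.
Each orbit has a representative whose second factor starts at the origin, unique up to $\Sigma_r$.
So orbits correspond to pairs $(c,S)$ with $c$ avoiding $H$ and $S\subset m(c)$.
As $H$ is future-free, we obtain an isomorphism
$$X\cong(F\times\R^r)/(\Z^r\rtimes\Sigma_r),$$
under which the directions in $H$ are those of $\R^r$.
This description gives condition (1) of Definition \ref{defn:translational}.
Adding $(t,\ldots,t)$ on $\R^r$ commutes with the group action, and descends to the action required in condition (2).
\end{proof}

\begin{proof}[proof of Proposition \ref{prop:variation}]
We induct on the number of cubes.
Suppose $X$ is not a core.
After passing to $X^\op$ if necessary, some future-free hyperplane $H$ is not translational.

If $H$ is collapsible, replace $X$ by $X/H$.
The hypotheses persist, by Proposition \ref{prop:collapse} and the fact that edges in one hyperplane of $X/H$ lie in one hyperplane of $X$.

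Otherwise $H$ contains a cycle, so all vertices have positive speed [Lemma \ref{lem:speed}].
No vertex has rank greater than $1$, since no square has both directions in $H$.
So all vertices have rank $1$.
Then $c\mapsto c\cdot m(c)$ is a cubical self-map $\alpha$ of the subcomplex $F$ of cubes avoiding $H$, and $X$ is its mapping torus.
The map $\alpha$ is not bijective, because $H$ is not translational.

Choose $n\geqslant1$ with $\alpha^n$ idempotent.
The mapping torus $X'$ of the restriction of $\alpha$ to $\alpha^nF$ is a proper subcomplex of $X$.
The suspension semiflow is a d-homotopy from the identity to a cubical retraction $X\to X'$.
So $X'$ is d-equivalent to $X$.
It inherits the hypotheses, being both a subcomplex and a cubical image of $X$.
\end{proof}

\end{document}
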